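\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\vr}{\varrho}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Unique continuation through singularities and separation rates for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

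\begin{abstract}
Upper bounds are known for the rate at which two discretely self-similar Navier-Stokes flows separate away from a singular point. We prove lower bounds, both backward and forward in time, for solutions of any size. We show that (1) two solutions with a Type I point singularity at $t=0$ are identical if their difference is $O(|t|^N)$ on a single ball, where $N$ depends only on the Type I constant, (2) a backward discretely self-similar Type I singularity is determined by its far field to a finite order along any cone, (3) backward uniqueness holds through arbitrary singularities for suitable Leray-Hopf solutions with the same algebraic tails, and (4) two forward discretely self-similar local energy solutions with the same rough data separate either like an exact multipole $|x|^{-n}$, $n\ge4$, or at the Gaussian rate of the heat kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

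How close can two different solutions of the Navier-Stokes equations be in a region where both are regular, if they are singular somewhere else? We study this question on $\R^3$, with unit viscosity and no force, so that the velocity $u$ and pressure $p$ solve
\begin{equation}\label{eq:NS}
\pd_tu-\De u+u\cdot\nb u+\nb p=0,\qquad \div u=0.
\end{equation}
The system is invariant under $u\mapsto\la u(\la x,\la^2t)$. A solution fixed by this map for some $\la>1$ is discretely self-similar ($\la$-DSS). It is called \emph{forward} if it lives on $t>0$ and \emph{backward} if it lives on $t<0$.

Forward DSS solutions exist for large data \cite{JS,Ts,BT} and are regular in a region $|x|\ge R_0\sqrt t$ \cite{KMT}. Scale-critical data is where non-uniqueness was predicted \cite{JS2} and has now been found \cite{HWY,HQSZ}. Bradshaw and Phelps \cite{BP} showed that two DSS local energy solutions with the same data $u_0\in L^q_\loc(\R^3\setminus\{0\})$, $q>3$, obey
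\begin{equation}\label{eq:BP}
|u-v|(x,t)\lesssim t^{3/2}|x|^{-4},\qquad |x|\ge R_0\sqrt t .
\end{equation}
Backward solutions are models of blow-up. Exactly self-similar ones in $L^3$ are trivial \cite{NRS}, but Alp\"oge and Buckmaster have announced unforced Type I blow-up through a backward DSS profile \cite{AB}; see also \cite[Section 1.3]{LeRe}. We do not use their result, but it makes it natural to ask how much of a singularity is recorded in the regular part of the flow.

Lower bounds on $u-v$ are unique continuation statements, and we briefly recall what is known. Backward uniqueness is classical for regular solutions \cite{BaTa}, and Lei, Yang and Yuan \cite{LYY} proved it for bounded mild solutions on $\R^3$. Spatial unique continuation for Stokes systems goes back to Fabre and Lebeau \cite{FL}. At a singular time the basic result is that of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. They compare a solution with \emph{zero}, in which case the vorticity satisfies a closed differential inequality far from the singularities. For two nontrivial solutions there is no such inequality, and the pressure cannot be eliminated. The obstruction is real: by Serrin's example \cite{Se}, $a(t)\nb H(x)$ solves \eqref{eq:NS} away from the origin for every $a$ and every $H$ harmonic there.

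\bigskip
Our first result says that this freedom disappears when the equations also hold near the singular point. We call $u$ a \emph{Type I solution with constant $M$} if it is a smooth mild solution on $\R^3\times(-T,0)$ and
\begin{equation}\label{eq:typeI}
|u(x,t)|\le\frac{M}{|x|+\sqrt{-t}}.
\end{equation}

\begin{theorem}[Unique continuation through Type I singularities]\label{thm:typeI}
For every $M>0$ there is $N=N(M)$ with the following property. Let $u$ and $v$ be Type I solutions with constant $M$ on $\R^3\times(-T,0)$. If, for some open ball $B\subset\R^3$,
\begin{equation}\label{eq:flat}
\sup_{x\in B}|u-v|(x,t)=O(|t|^N)\quad\text{as }t\to0^-,
\end{equation}
then $u=v$ on $\R^3\times(-T,0)$.
\end{theorem}

The ball may be arbitrarily small and arbitrarily far from the singularity, and $N$ does not depend on it. Neither smallness nor self-similarity is assumed. For comparison, the log-convexity method of \cite{BaTa} gives only a lower bound of the form $\exp(-|t|^{-C(M)})$ in this setting, and only for the $L^2$ norm over the whole space.

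\begin{corollary}[The far field determines a DSS singularity]\label{cor:DSS}
Let $u$ and $v$ be backward $\la$-DSS Type I solutions with constant $M$. If $|u-v|(x,t)\lesssim|x|^{-2N(M)-1}$ for $-\la^2\le t\le-1$ and $x$ in some open cone, then $u=v$.
\end{corollary}

This is an analogue of Wang's uniqueness theorem for asymptotically conical self-shrinkers of mean curvature flow \cite{Wa}.

The idea behind Theorem \ref{thm:typeI} is as follows. In similarity variables the drift is large but decays like $M/|y|$. A weight which is strongly convex near $y=0$ absorbs it, and the weight may then flatten slowly. The pressure limits how it may flatten, and we use two choices. The first weight grows like $|y|^k$ and is convex in $\log|y|$. It controls the pressure with a constant independent of $k$, but it applies only if the low-order multipoles of the pressure are negligible, which we deduce from \eqref{eq:flat}. This shows that $u-v$ vanishes to high order in time on all of $\R^3$. The second weight is comparable to $\langle y\rangle^{-1}$. It controls the pressure with a large constant, but the pressure gradient is of order zero in $u-v$, so the high order of vanishing absorbs that constant. Convexified weights are a familiar tool for scalar equations; see Koch and Tataru \cite{KT}.

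\bigskip
If the solutions have the same far field to all orders, we need no information about the singularities.

\begin{theorem}[Backward uniqueness through arbitrary singularities]\label{thm:general}
Let $u$ and $v$ be suitable Leray-Hopf solutions on $\R^3\times[0,T]$ with $u(\cdot,T)=v(\cdot,T)$ outside some ball. Assume that, for every $t_0>0$ and every $n$,
\begin{equation}\label{eq:rapid}
\sup_{t_0\le t\le T}|u-v|(x,t)=O(|x|^{-n})\quad\text{as }|x|\to\infty.
\end{equation}
Then $u=v$ on $\R^3\times[0,T]$.
\end{theorem}

Only the difference is required to decay. Thus two flows can merge at a singular time only if they differ beforehand by a tail which is not rapidly decreasing.

Finally, we return to the forward problem and classify the rates which are compatible with \eqref{eq:BP}.

\begin{theorem}[Quantized separation rates]\label{thm:forward}
Let $3<q\le\infty$ and let $u_0\in L^q_\loc(\R^3\setminus\{0\})$ be divergence free and $\la$-DSS. Let $u\ne v$ be $\la$-DSS local energy solutions with data $u_0$. Exactly one of the following holds in the region $|x|\ge R_0\sqrt t$.
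\begin{enumerate}
\item There are an integer $n\ge4$ and a function $h(x,t)=h(\la x,\la^2t)\not\equiv0$, harmonic and homogeneous of degree $1-n$ in $x$, such that for every $\epsilon<1-3/q$,
\[
|u-v-\nb h|(x,t)\lesssim_\epsilon\frac1{\sqrt t}\bigg(\frac{\sqrt t}{|x|}\bigg)^{n+\epsilon}.
\]
\item The bound $|u-v|(x,t)\lesssim_c t^{-1/2}e^{-c|x|^2/t}$ holds for every $c<1/4$ and fails for every $c>1/4$.
\end{enumerate}
\end{theorem}

The solutions may be singular inside the paraboloid. The function $h$ is given by moments of $u\otimes u-v\otimes v$, as in the expansions of a single localized flow in \cite{DS,BV}. The main content is the second item, which excludes every rate between the algebraic and Gaussian ones and every faster rate. Related results for scalar drift Laplacians are due to Bernstein \cite{Be}.

We do not prove that the final value $u(\cdot,0)$ alone determines a singular solution. Section \ref{sec:opt} discusses this and the other limits of our results.

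\section{Preliminaries}

\subsection{Function spaces and notation}

We write $\|\cdot\|$ for the $L^2$ norm in space-time and $\|\cdot\|_2$ for the $L^2$ norm in space. For time-periodic functions, $\|\cdot\|$ is taken over one period. The distance to the origin is $r$, and $\vr=(1+r^2)^{1/2}$. A prime on a radial function means $\pd_r$. The fundamental solution of $-\De$ is $\cE$. In Section \ref{sec:heat}, functions are smooth in space and Lipschitz in time.

\subsection{Solution classes}\label{sec:classes}

We use the following known facts.

\medskip\noindent\emph{Bounded solutions.} If a weak solution satisfies $|u|\le A$ in $B_\rho(x)\times(t-\rho^2,t)$, then $|\nb^ju|\le C_jA\rho^{-j}$ in the cylinder of half the size, where $C_j$ depends on an upper bound for $A\rho$ \cite{Se}, \cite[Lemma A.2]{CSTY}. In an open set where it is bounded, a weak solution is real analytic in $x$, locally uniformly \cite{Ka}.

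\medskip\noindent\emph{Suitable solutions.} A suitable weak solution has no singular point at almost every time \cite{CKN}. By analyticity, we obtain:
\begin{equation}\label{eq:analytic}
\text{two suitable solutions which agree outside a ball at a.e.\ time agree a.e.}
\end{equation}
The ball may depend on time. A suitable Leray-Hopf solution has pressure $\pd_i\pd_j\cE*(u_iu_j)$. By $\e$-regularity \cite{CKN}, for each $t_0>0$ it is bounded on $\{|x|\ge R\}\times[t_0,T]$ for some $R$.

\medskip\noindent\emph{Type I solutions.} The pressure is given by the same formula. By scaling we may assume $T\ge2$. Put
\[
d=|x|+\sqrt{-t},\qquad \delta=\min\{d,1\},\qquad\Theta=\sqrt{-t}/\delta .
\]
For $-1\le t<0$ we have $\Theta\le1$. The interior estimate with $\rho=\delta/4$, and the smoothing of bounded mild solutions \cite[Proposition 4.1]{KNSS}, give
\begin{equation}\label{eq:derivs}
|\nb^ju|\le C_j(M)\,d^{-1}\delta^{-j},\qquad|\pd_t^2u|\le C(M)|t|^{-5/2}.
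\end{equation}

\medskip\noindent\emph{Local energy solutions.} These are suitable weak solutions with uniformly locally finite energy, which attain their data in $L^2_\loc$ and whose pressure is given by the local expansion of $\pd_i\pd_j\cE*(u_iu_j)$; see \cite[Section 2.3]{BP}. They exist for data in $L^{3,\infty}$ \cite{LR}. They are bounded for a short time near any point where the data is smooth \cite[Theorem 3.2]{JS}. Under the hypotheses of Theorem \ref{thm:forward}, \cite[Theorems 1.1 and 1.2]{BP} give \eqref{eq:BP} and
\begin{equation}\label{eq:BPdecay}
|\nb^ju|+|\nb^jv|\lesssim_j t^{-(j+1)/2}\big(\sqrt t/|x|\big)^{1-3/q},\qquad|x|\ge R_0\sqrt t,
\end{equation}
where we take $R_0\ge1$.

\subsection{The equation for a difference}

Throughout, $w=u-v$, $G=u\otimes u-v\otimes v$, and $\pi=\pd_i\pd_j\cE*G_{ij}$ is the difference of the pressures. Then
\[
\pd_tw-\De w+\nb\pi=-\div G=-u\cdot\nb w-w\cdot\nb v.
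\]
For a cut-off function $\chi(x,t)$, the pair $z=\chi w$, $\tilde\pi=\chi\pi$ solves
\begin{equation}\label{eq:local}
\pd_tz-\De z+\nb\tilde\pi+u\cdot\nb z+z\cdot\nb v=e_1,\qquad
\De\tilde\pi+\div\big(z\cdot\nb(u+v)\big)=e_2 .
\end{equation}
The errors are linear in $w,\nb w,\pi,\nb\pi$, and each of their terms contains a derivative of $\chi$. Note that $\div(z\cdot\nb(u+v))=\pd_jz_i\,\pd_i(u+v)_j$.

For $\pm t>0$, the similarity variables are $y=x/\sqrt{|t|}$ and $s=\pm\log|t|$. We write
\[
(U,V,W,Z)=\sqrt{|t|}\,(u,v,w,z),\quad\Pi=|t|\tilde\pi,\quad E_1=|t|^{3/2}e_1,\quad E_2=|t|^2e_2.
\]
With $\cP_\pm=\pd_s-\De\mp\frac12(y\cdot\nb+1)$, the system \eqref{eq:local} becomes
\begin{equation}\label{eq:sim}
\cP_\pm Z+\nb\Pi+U\cdot\nb Z+Z\cdot\nb V=E_1,\qquad\De\Pi+\div\big(Z\cdot\nb(U+V)\big)=E_2 .
\end{equation}
We will use the conjugation formula
\begin{equation}\label{eq:conj}
e^{\pm r^2/8}\,\cP_\pm\,e^{\mp r^2/8}=\pd_s-\De+\frac{r^2}{16}\pm\frac14 .
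\end{equation}

\subsection{Pointwise estimates for the pressure}

The multipole of order $m$ of a tensor field $G$ is
\[
H_m[G](x)=\sum_{|\alpha|=m}\frac{(-1)^m}{\alpha!}\,\pd^\alpha\pd_i\pd_j\cE(x)\int y^\alpha G_{ij}(y)\,dy .
\]
It is harmonic away from the origin and homogeneous of degree $-3-m$.

\begin{lemma}\label{lem:multi}
Let $R\ge2$ and let $a>3$ be a non-integer. Assume $\|G\|_{L^1}\le1$ and $|\nb^jG(x)|\le|x|^{-a}$ for $|x|\ge R$ and $j\le2$. Then, for $|x|\ge4R$ and $j=0,1$,
\[
\Big|\nb^j\Big(\pd_k\pd_l\cE*G_{kl}-\sum_{m<a-3}H_m[G]\Big)\Big|\lesssim_{a,R}|x|^{-a}\log|x| .
\]
\end{lemma}

\begin{proof}
Let $m_*$ be the least integer above $a-3$. On $|y|\le|x|/2$ we expand the kernel in $y$. The remainder is at most $C|x|^{-3-m_*}\int_{|y|\le|x|/2}|y|^{m_*}|G|\lesssim|x|^{-a}$. Completing the moment of order $m<m_*$ to $\R^3$ costs $|x|^{-3-m}\int_{|y|>|x|/2}|y|^m|G|\lesssim|x|^{-a}$. The set $\{|y|>|x|/2,\ |x-y|>1\}$ contributes $O(|x|^{-a}\log|x|)$. The ball $|x-y|\le1$ contributes $O(|x|^{-a})$ by the derivative bounds.
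\end{proof}

\section{Analysis of the heat and Laplace equations}\label{sec:heat}

This section contains the linear estimates. The parabolic ones all follow from a standard commutator inequality; compare \cite{ESS}.

\begin{lemma}\label{lem:comm}
Let $\psi(y,s)$ and $c_0(y)$ be smooth and real, and let $f$ have compact support in $y$. Put
\[
b=|\nb\psi|^2+\pd_s\psi-c_0,\qquad S=\De+b,\qquad J=\pd_sb+2\nb\psi\cdot\nb b-\De^2\psi .
\]
Then, for a.e.\ $s$,
\[
\big\|e^\psi(\pd_s-\De+c_0)e^{-\psi}f\big\|_2^2\ge\frac d{ds}\int\big(|\nb f|^2-b|f|^2\big)+\int\big(|Sf|^2+4\nb^2\psi(\nb f,\nb f)+J|f|^2\big).
\]
\end{lemma}

\begin{proof}
The conjugated operator is $\pd_s+A-S$, where $A=2\nb\psi\cdot\nb+\De\psi$. Expand the square, discard $\|(\pd_s+A)f\|_2^2$, and add the identities
\begin{gather*}
-2\int\pd_sf\cdot Sf=\frac d{ds}\int(|\nb f|^2-b|f|^2)+\int\pd_sb\,|f|^2,\qquad
-2\int Af\cdot bf=2\int(\nb\psi\cdot\nb b)|f|^2,\\
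-2\int Af\cdot\De f=\int\big(4\nb^2\psi(\nb f,\nb f)-\De^2\psi\,|f|^2\big).\qedhere
\end{gather*}
\end{proof}

We now define the two weights used for Theorem \ref{thm:typeI}. Let $\e$ be a small absolute constant whose reciprocal is an integer, and let $P\ge4$ be an integer. Set $L=P/\e$, $k=PL$ and
\[
\phi_1=k\log(L+\vr),\qquad\phi_2=-ke^{-\vr/L}-\log(L+\vr).
\]
The function $\nu=r\phi_1'=k(1-\vr^{-2})\vr/(L+\vr)$ takes values in $[0,k)$. Logarithmic differentiation gives
\begin{equation}\label{eq:nu}
r\nu'=\nu\,(\vr^{-2}+1-\nu/k)\ge\nu(1-\nu/k)\ge0 .
\end{equation}

\begin{lemma}[Backward similarity variables]\label{lem:back}
Let $Z$ have compact support in $\R^3\times\R$, and let $\theta(s)$ satisfy $\theta''\ge-\e$. The following hold with an absolute constant $C$.
\begin{enumerate}
\item If $\theta'\ge-1/8$, then
\[
P^{1/3}\big\|e^{\phi_1+\theta}(\vr^{-1}|\nb Z|+\vr^{-2}|Z|)\big\|+\big\|e^{\phi_1+\theta}(|\nb Z|+|Z|)\big\|\le C\|e^{\phi_1+\theta}\cP_-Z\|.
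\]
\item There is $\mu_*(P)$ such that, if $\theta'\ge\mu\ge\mu_*(P)$, then
\[
P^{1/3}\|e^{\phi_2+\theta}\vr^{-1}\nb Z\|+\sqrt\mu\,\|e^{\phi_2+\theta}Z\|\le C\|e^{\phi_2+\theta}\cP_-Z\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be either weight and put $f=e^{\phi+\theta}Z$. In view of \eqref{eq:conj}, we apply Lemma \ref{lem:comm} with $\psi=r^2/8+\phi+\theta$ and $c_0=r^2/16-1/4$. Then
\[
b=\phi'^2+\tfrac12r\phi'+\tfrac14+\theta',\qquad
J=\theta''+\big(\phi'+\tfrac r4\big)\big(4\phi'\phi''+(r\phi')'\big)-\De^2\phi .
\]
Put $\gamma=k(L+\vr)^{-1}\vr^{-3}$ in the first case and $\gamma=Pe^{-\vr/L}\vr^{-3}$ in the second. We claim that
\begin{equation}\label{eq:claim}
\nb^2\phi\ge(\gamma-2\e)I,\qquad b\ge\phi'^2+\tfrac18,\qquad J\ge4\gamma\phi'^2-C\e b .
\end{equation}
The first inequality follows from $\vr^{-3}I\le\nb^2\vr\le I$, $k/L^2=\e$ and $1/L\le\e$.

For $\phi_1$, the second inequality is clear because $\phi_1'\ge0$. We have $\De^2\vr=-15\vr^{-7}<0$, and the derivatives of $\phi_1$ with respect to $\vr$ of orders two to four are $O(\e)$. Hence $\De^2\phi_1\le C\e$. Also $(r\phi_1')'\ge0$ by \eqref{eq:nu}, and $\phi_1'^2+r\phi_1'/4\le b$. This gives the third inequality.

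For $\phi_2$ we have $r\phi_2'\ge-1$, so $b\ge\phi_2'^2+\mu/2$ when $\mu\ge1$. The functions $J-\theta''$ and $\gamma\phi_2'^2$ are bounded in terms of $P$. So the third inequality holds once $\mu_*(P)$ is large. This proves \eqref{eq:claim}.

Integrating Lemma \ref{lem:comm} in $s$ now gives
\[
\|e^{\phi+\theta}\cP_-Z\|^2\ge\|Sf\|^2+\iint\Big((1+4\gamma-8\e)|\nb f|^2+(4\gamma\phi'^2-C\e b)|f|^2\Big).
\]
Since $b\ge1/8$ and $\iint b|f|^2=\|\nb f\|^2+\iint Sf\cdot f$, we also have $\iint b|f|^2\le2\|\nb f\|^2+8\|Sf\|^2$. We fix $\e$ small and use $e^{\phi+\theta}|\nb Z|\le|\nb f|+|\phi'f|$ to obtain
\[
\iint e^{2\phi+2\theta}\big((1+\gamma)|\nb Z|^2+b|Z|^2\big)\le C\|e^{\phi+\theta}\cP_-Z\|^2 .
\]
If $\vr\le L$, then $1+\gamma\ge\gamma^{2/3}\ge\frac13P^{2/3}\vr^{-2}$. If $\vr\ge L$, then $1\ge P^{2/3}\vr^{-2}$. This proves everything except the bound for $\vr^{-2}|Z|$ in the first item. For that, note that $\nu\ge2r^2/\vr^2$, so $\div(y\vr^{-4}e^{2\phi_1})\ge3\vr^{-4}e^{2\phi_1}$. Multiplying by $|Z|^2$ and integrating by parts gives $\|e^{\phi_1}\vr^{-2}Z\|_2\le\|e^{\phi_1}\vr^{-1}\nb Z\|_2$.
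\end{proof}

The next lemma is responsible for the constant $1/4$ in Theorem \ref{thm:forward}.

\begin{lemma}[Forward similarity variables]\label{lem:forw}
Let $c>1/4$, $\tau\ge1$ and $\phi=cr^2+\tau r$. Let $Z$ and $\Pi$ be periodic in $s$ and compactly supported in $\R^3\setminus\{0\}$. Then, uniformly in $\tau$,
\[
\|e^\phi(|\nb Z|+|Z|)\|\le C_c\|e^\phi\cP_+Z\|,\qquad\|e^\phi\nb\Pi\|\le C\|e^\phi\De\Pi\|.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:comm} to $f=e^\phi Z$ with $\psi=\phi-r^2/8$ and $c_0=r^2/16+1/4$. With $a=2c-1/4>1/4$ we have $\psi'=ar+\tau$, $\nb^2\psi\ge aI$ and $\De^2\psi=0$. Therefore
\[
J=4a\psi'^2-\tfrac14r\psi'\ge\big(4a-\tfrac1{4a}\big)\psi'^2 .
\]
Since $1\le\phi'\le2\psi'$, integration over a period gives the first estimate. For the second, fix $s$ and take $\psi=\phi$ and $c_0=0$. Then $4\nb^2\psi\ge2I$ and $J\ge2\phi'^2$.
\end{proof}

For Theorem \ref{thm:general} we work in the original variables.

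\begin{lemma}[Original variables]\label{lem:phys}
Let $\mu\ge16$, $0\le t_0<T$ and $g(t)=e^{\mu(t-T)}-e^{\mu(t_0-T)}$. Let $\psi(r)$ satisfy
\begin{equation}\label{eq:psi}
\psi\ge e^{\mu T},\quad\psi'\ge0,\quad\psi''\ge-1,\quad\De^2\psi\le1\qquad\text{for }r\ge\rho,
\end{equation}
and put $\phi=g\psi$. If $z$ has compact support in $\{r\ge\rho\}\times[t_0,T]$ and $z(\cdot,T)=0$, then
\[
\mu\iint e^{2\phi}\big(|\nb z|^2+(1+\phi)|z|^2\big)\le C\|e^\phi(\pd_t-\De)z\|^2+C\|\nb z(t_0)\|_2^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:comm} to $f=e^\phi z$, with weight $\phi$ and $c_0=0$. We have $0\le g\le1$, $g'\ge\mu g$ and $g''=\mu g'$. Hence $\nb^2\phi\ge-I$, $b=|\nb\phi|^2+\phi_t\ge|\nb\phi|^2+\mu(1+\phi)$ and
\[
J=\phi_{tt}+4\nb\phi\cdot\nb\phi_t+4\nb^2\phi(\nb\phi,\nb\phi)-\De^2\phi\ge\mu b-1.
\]
Since $\phi(\cdot,t_0)=0$, it follows that
\[
\|e^\phi(\pd_t-\De)z\|^2+\|\nb z(t_0)\|_2^2\ge\|Sf\|^2-4\|\nb f\|^2+\iint(\mu b-1)|f|^2 .
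\]
Moreover $\frac\mu2\|\nb f\|^2\le\frac\mu2\iint b|f|^2+\|Sf\|^2+\frac{\mu^2}{16}\|f\|^2$. As $b\ge\mu\ge16$, the right side of the last display is at least $\frac\mu4\big(\|\nb f\|^2+\iint b|f|^2\big)$.
\end{proof}

We finish with estimates for the pressure. Let $p$ have compact support and let $\phi$ be radial and non-decreasing. Hardy's inequality holds with the weight $e^\phi$. If $\De p=f+\div F$, testing with $e^{2\phi}p$ then gives
\begin{equation}\label{eq:cacc}
\|e^\phi p/r\|_2\le2\|e^\phi\nb p\|_2\le C\|e^\phi(|F|+r|f|)\|_2+C\|\phi'e^\phi p\|_2 .
\end{equation}
The last item below is an estimate of the kind introduced in \cite{IP}.

\begin{lemma}[The Laplacian]\label{lem:ell}
The following hold with an absolute constant $C$.
\begin{enumerate}
\item If $p\in C_c^\infty(\R^3)$, then $\|e^{\phi_1}\nb p\|_2\le C\|e^{\phi_1}r\De p\|_2$.
\item Let $p,f,F,G\in C_c^\infty(\R^3\setminus\{0\})$ satisfy $\De p=f+\div F+\div\div G$. If $\kappa\ge-1$ and $\dist(\kappa+\frac12,\Z)\ge\frac14$, then
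\[
\|r^\kappa p\|_2\le C\big\|r^\kappa\big((2+\kappa)|G|+r|F|+r^2|f|\big)\big\|_2 .
\]
\item In the setting of item 2, let $G=0$ and $\phi=\tau r^\beta$ with $\tau\ge0$ and $0<\beta\le1$. Then
\[
\|e^\phi\nb p\|_2\le C\|(1+\phi)^{1/2}e^\phi(|F|+r|f|)\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\log r$. On spherical harmonics of degree $l$ we have $r^2\De=(\pd_\sigma-l)(\pd_\sigma+\Lambda)$, where $\Lambda=l+1$. For a convex function $\xi(\sigma)$ with $\xi_\sigma\ge1/2$, write $\|\zeta\|_\xi^2=\int e^{2\xi}\zeta^2\,d\sigma$. Then
\begin{equation}\label{eq:ode}
\Lambda\|\zeta\|_\xi\le2\|(\pd_\sigma-l)\zeta\|_\xi,\qquad
\int\big((\Lambda-\xi_\sigma)^2+\xi_{\sigma\sigma}\big)e^{2\xi}\zeta^2\le\|(\pd_\sigma+\Lambda)\zeta\|_\xi^2 .
\end{equation}
The first inequality follows from $-\int e^{2\xi}\zeta(\pd_\sigma-l)\zeta=\int(\xi_\sigma+l)e^{2\xi}\zeta^2$. The second follows by expanding the square of $(\pd_\sigma+\Lambda-\xi_\sigma)(e^\xi\zeta)$. Below, $\hat p$ denotes one spherical harmonic coefficient of $p$.

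\emph{Item 1.} Take $\xi=\phi_1+\sigma/2$. There are no boundary terms at $\sigma=-\infty$, since $e^{2\xi}\to0$ there. We have $\xi_\sigma=\nu+1/2$. If $\frac14\le\nu\le k-\frac14$, then $\xi_{\sigma\sigma}\ge1/8$ by \eqref{eq:nu}. Otherwise $\dist(\xi_\sigma,\Z)\ge1/4$, because $k$ is an integer. So \eqref{eq:ode} gives
\[
\Lambda\|\hat p\|_\xi\le4\Lambda\|(\pd_\sigma+\Lambda)\hat p\|_\xi\le8\|\widehat{r^2\De p}\|_\xi .
\]
This also bounds $\|\pd_\sigma\hat p\|_\xi$. Summing over the harmonics proves item 1.

\emph{Items 2 and 3.} The operator $r\pd_i$ is $(x_i/r)\pd_\sigma$ plus a vector field on the sphere. Hence a coefficient of $r^2\De p$ has the form
\[
\pd_\sigma^2a_0+\pd_\sigma(\Lambda a_1+b_1)+\Lambda(\Lambda a_2+b_2).
\]
At each $\sigma$, the $\ell^2$ norms of the $a_i$ over the harmonics are at most $C\|G\|_{L^2(S^2)}$, and those of the $b_i$ are at most $C\|r|F|+r^2|f|\|_{L^2(S^2)}$. Since $\pd_\sigma^2=(\pd_\sigma-l)(\pd_\sigma+\Lambda)-\pd_\sigma+l\Lambda$, the function $\zeta=\hat p-a_0$ solves
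\[
(\pd_\sigma-l)(\pd_\sigma+\Lambda)\zeta=\pd_\sigma B_1+\Lambda B_2,\qquad|B_1|+|B_2|\lesssim\Lambda\sum|a_i|+\sum|b_i| .
\]
Thus $(\pd_\sigma-l)\big((\pd_\sigma+\Lambda)\zeta-B_1\big)=lB_1+\Lambda B_2$, and the two parts of \eqref{eq:ode} yield
\begin{equation}\label{eq:mode}
\int\big((\Lambda-\xi_\sigma)^2+\xi_{\sigma\sigma}\big)e^{2\xi}\zeta^2\lesssim\Lambda^2\sum\|a_i\|_\xi^2+\sum\|b_i\|_\xi^2 .
\end{equation}
For item 2, take $\xi=(\kappa+3/2)\sigma$. Then $|\Lambda-\xi_\sigma|\ge1/4$ and $\Lambda\lesssim(2+\kappa)|\Lambda-\xi_\sigma|$, and we sum over the harmonics.

For item 3, the $a_i$ vanish. Take $\xi=\phi+(1+\beta)\sigma/2$, so that $\xi_{\sigma\sigma}=\beta^2\phi$. Multiplying \eqref{eq:mode} by $\tau$ and summing gives $\|\phi'e^\phi p\|_2\lesssim\|\phi^{1/2}e^\phi(|F|+r|f|)\|_2$. Now use \eqref{eq:cacc}.
\end{proof}

\section{Separation of Navier-Stokes flows}

\subsection{Separation rates when the singularity is of Type I}

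Let $u$ and $v$ be Type I solutions with constant $M$. We use backward similarity variables. By \eqref{eq:derivs} there is $K=K(M)$ such that, for $s\ge0$,
\begin{equation}\label{eq:K}
|U|\le K\vr^{-1},\qquad|\nb U|+|\nb V|\le K,\qquad|\nb U|+|\nb V|\le K\vr^{-2}\ \text{ where }|x|\le2 .
\end{equation}
We fix $P$ so that $P^{1/3}$ exceeds a large absolute multiple of $K$. This fixes $k$, $\phi_1$ and $\phi_2$ in terms of $M$. We first show that $w$ cannot vanish to high order on the whole space.

\begin{proposition}\label{prop:global}
There is $\mu_0=\mu_0(M)\ge1$ such that $u=v$ whenever
\begin{equation}\label{eq:globalflat}
\int_0^\infty e^{2\mu_0s}\int\vr^{-2}\big(|W|^2+|\nb W|^2\big)\,dy\,ds<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Fix $s_0>0$. In \eqref{eq:sim} take $\chi=\chi(s)$ with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge s_0$. Then $E_1=\chi'W$, $E_2=0$ and
\[
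\nb\Pi=-\nb\De^{-1}\div\big(Z\cdot\nb(U+V)\big).
\]
The function $e^{2\phi_2}$ is comparable to $\vr^{-2}$, which is a Muckenhoupt $A_2$ weight on $\R^3$. Hence $\|e^{\phi_2}\nb\Pi\|_2\le C_PK\|e^{\phi_2}Z\|_2$, and so
\[
\|e^{\phi_2}\cP_-Z\|_2\le K\|e^{\phi_2}\vr^{-1}\nb Z\|_2+C_PK\|e^{\phi_2}Z\|_2+\|e^{\phi_2}E_1\|_2 .
\]
Choose $\mu_0\ge\mu_*(P)$ so that $\sqrt{\mu_0}$ exceeds a large absolute multiple of $C_PK$.

Given $\mu>\mu_0$ and $s_1>s_0$, choose a concave $\theta$ with $\theta''\ge-\e$, $\theta=\mu s$ for $s\le s_1$, and $\theta'=\mu_0$ for large $s$. By \eqref{eq:globalflat}, the functions $Z$, $\nb Z$ and $\cP_-Z$ are square integrable against $e^{2\phi_2+2\theta}$. So item 2 of Lemma \ref{lem:back} extends to $Z$ by truncation in $y$ and $s$. After absorbing two terms, it gives
\[
\|e^{\phi_2+\theta}Z\|\le C\|e^{\phi_2+\theta}E_1\|\le C'e^{\mu s_0},
\]
where $C'$ is independent of $\mu$ and $s_1$. Letting $s_1\to\infty$ and then $\mu\to\infty$ shows that $W=0$ for $s>s_0$.

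We can now repeat the argument starting from any earlier time in $(-T,0)$. This changes only the bound for $|\nb U|+|\nb V|$, and hence $\mu_0$. That is harmless, because $W$ vanishes for large $s$.
\end{proof}

Next we show that flatness on one ball spreads to the whole exterior of the paraboloid, in a scale-invariant form. We say that $w$ \emph{has order} $a\ge0$ if, for every $j$,
\begin{equation}\label{eq:order}
|\nb^jw|\lesssim_jd^{-1}\delta^{-j}\Theta^a\qquad\text{on }\R^3\times[-1,0).
\end{equation}
By \eqref{eq:derivs}, $w$ has order $0$. If \eqref{eq:order} holds for $j=0$, then interpolation with \eqref{eq:derivs} on balls of radius $\delta/4$ shows that $w$ has every order less than $a$.

\begin{lemma}\label{lem:spread}
If \eqref{eq:flat} holds for some $N\ge1$, then $w$ has every order less than $2N$.
\end{lemma}

\begin{proof}
We may assume that $0\notin\overline B$.

\emph{Part 1: The pressure.} Suppose $w$ has order $a$, where $a$ is not a positive integer. Then $|\nb^jG|\lesssim d^{-2}\delta^{-j}\Theta^a$. Put $H_m=H_m[G(t)1_{B_1(0)}]$. We claim that
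\begin{equation}\label{eq:press}
\Big|\nb\pi-\sum_{m<a-1}\nb H_m\Big|\lesssim d^{-1}\delta^{-2}\Theta^a\qquad\text{for }|x|\ge\sqrt{-t}.
\end{equation}
Fix such a point $(x,t)$, and let $d,\delta,\Theta$ denote their values there. Note that $|x|\ge d/2\ge\delta/2$. Let $\zeta$ be a cut-off function equal to $1$ on $|y|\le\delta/8$ and supported in $|y|\le\delta/4$. For $|y|\le1$ we have $|G(y,t)|\lesssim|t|^{a/2}|y|^{-2-a}$.

In $\nb^3\cE*(\zeta G)$ we expand the kernel, keeping the terms of order $m<a-1$. If $m_*$ is the least integer above $a-1$, the remainder is $O(|x|^{-4-m_*}|t|^{a/2}\delta^{m_*+1-a})$. Replacing $\zeta$ by $1_{B_1(0)}$ in the moment of order $m$ costs $O(|x|^{-4-m}|t|^{a/2}\delta^{m+1-a})$. Both errors are bounded by the right side of \eqref{eq:press}.

The other part satisfies $|\nb^j((1-\zeta)G)(y)|\lesssim|y|^{-2}\delta^{-j}\Theta^a$. We use these derivative bounds where $|x-y|\le\delta/8$, and the kernel bound $|x-y|^{-4}$ elsewhere. Its contribution is then $O(d^{-2}\delta^{-1}\Theta^a)$. This proves \eqref{eq:press}.

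\emph{Part 2: The final values.} The same estimate with $a=0$ applies to the pressure of $u$. Hence $\pd_tu$ is bounded up to $t=0$ away from the origin. So $u(\cdot,0)$ exists, is smooth on $\R^3\setminus\{0\}$, and is bounded by $M/|x|$. Continue $u$ to $t>0$ by a local energy solution with this data. By the facts in Section \ref{sec:classes}, the result is a weak solution which is bounded near each point $(x_0,0)$ with $x_0\ne0$. Therefore $u(\cdot,0)$ is real analytic on $\R^3\setminus\{0\}$, and likewise for $v(\cdot,0)$. They agree on $B$, so $w(x,0)=0$ for all $x\ne0$.

\emph{Part 3: Induction.} Let $a$ be as in Part 1, with $a+2\le2N$. For $|x|\ge\sqrt{-t}$, we integrate $\pd_tw=\De w-\div G-\nb\pi$ from $t$ to $0$. Along the way $d$ and $\delta$ change by at most a factor of $2$. Since $|t|=\delta^2\Theta^2$, we obtain
\[
w(x,t)=\sum_{m<a-1}\nb h_m(x,t)+O(d^{-1}\Theta^{a+2}),\qquad h_m(x,t)=\int_t^0H_m(x,t')\,dt'.
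\]
By \eqref{eq:flat}, the sum is $O(|t|^{(a+2)/2})$ on $B$. The fields $\nb h_m(\cdot,t)$ lie in fixed finite-dimensional spaces of analytic fields with distinct homogeneities. Their restrictions to $B$ are therefore linearly independent, and each term separately satisfies
\[
|\nb h_m|\lesssim|t|^{(a+2)/2}|x|^{-4-m}\lesssim d^{-1}\Theta^{a+2}\qquad\text{for }|x|\ge\sqrt{-t}.
\]
The last step uses $m+3<a+2$. Thus $|w|\lesssim d^{-1}\Theta^{a+2}$ for $|x|\ge\sqrt{-t}$. For $|x|\le\sqrt{-t}$ this bound is trivial, because $\Theta\ge1/2$. So $w$ has every order less than $a+2$. Starting from $a=0$, finitely many steps reach any order less than $2N$.
\end{proof}

It remains to carry this information into the paraboloid.

\begin{proof}[Proof of Theorem \ref{thm:typeI}]
Put $N=a=4\mu_0+2k+12$, which depends only on $M$. By Lemma \ref{lem:spread}, $w$ has order $a$.

On the annulus $1\le|x|\le2$ we have $|\nb^jw|\lesssim|t|^{a/2}$. A difference quotient with time step $|t|^{a/4}/2$, together with \eqref{eq:derivs}, gives $|\pd_tw|\lesssim|t|^{a/4-3}$ there. The equation gives the same bound for $\nb\pi$. We subtract from $\pi$ its mean over the annulus, so that the bound holds for $\pi$ as well.

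Take $\chi=\chi_1(x)\chi_2(t)$, where $\chi_1=1$ on $B_1(0)$ and is supported in $B_2(0)$, while $\chi_2=0$ for $t\le-1$ and $\chi_2=1$ for $t\ge-1/2$. For $s\ge1$, the errors in \eqref{eq:sim} are supported where $r\sim e^{s/2}$. Therefore
\begin{equation}\label{eq:err}
\big\|e^{\phi_1}(|E_1|+r|E_2|)\big\|_2\lesssim e^{ks/2}\,e^{3s/4}\,e^{-3s/2}\,e^{-(a/4-3)s}=e^{-(\mu_0+3/4)s}.
\end{equation}
By item 1 of Lemma \ref{lem:ell} and \eqref{eq:K},
\[
\|e^{\phi_1}\nb\Pi\|_2\le CK\|e^{\phi_1}\vr^{-1}\nb Z\|_2+C\|e^{\phi_1}rE_2\|_2.
\]
Consequently, with an absolute constant $C$,
\begin{equation}\label{eq:PZ}
\|e^{\phi_1}\cP_-Z\|_2\le CK\big\|e^{\phi_1}(\vr^{-1}|\nb Z|+\vr^{-2}|Z|)\big\|_2+C\big\|e^{\phi_1}(|E_1|+r|E_2|)\big\|_2 .
\end{equation}

Because $w$ has order $a$, we have $|Z|+|\nb Z|\lesssim\vr^{-a-1}$ uniformly in $s$. Since $a\ge k+1$, the norm $\|e^{\phi_1}(|Z|+|\nb Z|)\|_2$ is bounded in $s$. Given $s_1>1$, choose a concave $\theta$ with $\theta''\ge-\e$, $\theta=\mu_0s$ for $s\le s_1$, and $\theta'=-1/8$ for large $s$. Item 1 of Lemma \ref{lem:back} then extends to $Z$ by truncation in $s$.

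Our choice of $P$ lets us absorb the first term on the right of \eqref{eq:PZ}. Since $\theta\le\mu_0s$, the estimate \eqref{eq:err} bounds $\|e^{\phi_1+\theta}(|Z|+|\nb Z|)\|$ independently of $s_1$. Letting $s_1\to\infty$ shows that the part of the integral \eqref{eq:globalflat} over $|x|\le1$ is finite. Where $|x|\ge1$ we have $|W|+|\nb W|\lesssim e^{-as/2}\vr^{-1}$, so the other part is finite too. Proposition \ref{prop:global} gives $u=v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DSS}]
By DSS scaling, $|u-v|\lesssim|t|^N|x|^{-2N-1}$ in the cone for all $t<0$. Apply Theorem \ref{thm:typeI} on a ball whose closure lies in the cone and avoids the origin.
\end{proof}

\subsection{Separation rates when the singularities are arbitrary}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $t_0>0$. All spatial derivatives of $u$ and $v$ are bounded on $\{r\ge R\}\times[t_0,T]$ for some $R$. By \eqref{eq:rapid} and interpolation, those of $w$ and $G$ decay rapidly. By the equation, so does $\int_{t_1}^{t_2}\nb\pi\,dt$ for all $t_1,t_2\in[t_0,T]$. Lemma \ref{lem:multi} then forces $H_m[G(t)]=0$ for every $m$ and a.e.\ $t$. A second application of that lemma shows that
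\[
D=|w|+|\nb w|+|\pi|+|\nb\pi|
\]
decays rapidly, uniformly in time. We enlarge $R$ so that $D$ is bounded and $w(\cdot,T)=0$ for $r\ge R$. Norms of $D$ are taken over this exterior region.

\emph{Part 1: A weighted estimate.} We use three families of weights, each with one large parameter:
\[
\text{(i) }\psi=n\log r,\ \rho=n^4;\qquad
\text{(ii) }\psi=\rho^{2-\beta}r^\beta,\ \rho\text{ large};\qquad
\text{(iii) }\psi=\tau r,\ \rho=R.
\]
Here $\beta\in(0,1)$ is fixed. For a given $\mu$, each family satisfies \eqref{eq:psi} and $r^2(1+\psi)^{1/2}\le e^\psi$ on $r\ge\rho$ once its parameter is large. Let $g$ be as in Lemma \ref{lem:phys}. We claim that $\mu$ can be fixed so that
\begin{equation}\label{eq:key}
e^{2\psi}D\in L^2\quad\Longrightarrow\quad\|e^{g\psi}D/r\|_{L^2(\{r>2\rho\}\times(t_0,T))}\le Ce^{2\psi(2\rho)},
\end{equation}
with $C$ independent of the large parameter.

Take a radial $\chi$ equal to $1$ on $2\rho\le r\le\rho'$ and supported in $\rho\le r\le2\rho'$, and put $\phi=g\psi$. Let $\Sigma$ be the support of $\nb\chi$. The errors in \eqref{eq:local} are $O(D1_\Sigma)$. At each time,
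\begin{equation}\label{eq:pbound}
\|e^\phi\nb\tilde\pi\|_2\le C\|(1+\phi)^{1/2}e^\phi z\|_2+C\|e^{2\psi}D1_\Sigma\|_2,
\end{equation}
where $C$ depends only on the bounds for $u,v,\nb u,\nb v$. In cases (ii) and (iii), this is item 3 of Lemma \ref{lem:ell}.

In case (i), $e^\phi=r^\kappa$ with $0\le\kappa\le n$. By \eqref{eq:cacc} it suffices to bound $n\|r^{\kappa-1}\tilde\pi\|_2$. Choose $\kappa'\in[\kappa-\frac12,\kappa]$ with $\dist(\kappa'+\frac12,\Z)\ge\frac14$. Since $\De\tilde\pi=-\div\div(\chi G)+O(D1_\Sigma)$ and $|\chi G|\lesssim|z|$, item 2 of Lemma \ref{lem:ell} gives
\[
n\|r^{\kappa-1}\tilde\pi\|_2\le n\rho^{-1/2}\|r^{\kappa'}\tilde\pi\|_2\lesssim n^2\rho^{-1/2}\big(\|r^\kappa z\|_2+\|r^{\kappa+2}D1_\Sigma\|_2\big).
\]
As $n^2\rho^{-1/2}=1$, this proves \eqref{eq:pbound}.

Now insert \eqref{eq:local} and \eqref{eq:pbound} into Lemma \ref{lem:phys}, and fix $\mu$ large enough to absorb the terms in $z$ and $\nb z$. Use \eqref{eq:pbound} and Hardy's inequality to recover $\nb\tilde\pi$ and $\tilde\pi/r$. Letting $\rho'\to\infty$ removes the outer part of $\Sigma$ and proves \eqref{eq:key}.

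\emph{Part 2: Improving the decay.} Let $t_1\in(t_0,T)$, so that $g\ge g_1>0$ on $(t_1,T)$. Rapid decay allows us to use family (i). If $A$ is large in terms of $g_1$, then \eqref{eq:key} gives
\[
\|D\|_{L^2(\{r>n^A\}\times(t_1,T))}\le Cn^{A-Ag_1n}(2n^4)^{2n}\le Ce^{-n}
\]
for all large $n$. Since $t_0$ and $t_1$ are arbitrary, on every interval $(t_0,T)$ there is $\beta\in(0,1)$ with $\exp(r^{2\beta})D\in L^2$.

We may therefore use family (ii). For a new large $A$, it gives
\[
\|D/r\|_{L^2(\{r>A\rho\}\times(t_1,T))}\le Ce^{(4-g_1A^\beta)\rho^2}\le Ce^{-\rho^2}.
\]
So $D$ has Gaussian decay in $L^2$ on every interval $(t_0,T)$, and we may use family (iii) with any large $\tau$. Letting $\tau\to\infty$ in \eqref{eq:key} shows that $w=0$ wherever $g(t)r>4R$. By \eqref{eq:analytic}, $u=v$ a.e.\ on $\R^3\times(t_0,T)$. Since $t_0$ is arbitrary and the solutions are weakly continuous in time, they agree on $[0,T]$.
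\end{proof}

\subsection{Separation rates when the solutions are forward DSS}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
\emph{Part 1: Algebraic rates.} Let $n\in[4,\infty]$ be the supremum of all $a$ such that
\[
|w|\lesssim t^{-1/2}(\sqrt t/|x|)^a\qquad\text{for }|x|\ge R_0\sqrt t .
\]
By \eqref{eq:BP}, $a=4$ is admissible. Let $a\ge4$ be admissible, and let $a'\in(a,a+1-3/q)$ be a non-integer. Interpolation with \eqref{eq:BPdecay} gives $|\nb^jG|\lesssim|x|^{-a'}$ for $j\le2$, $|x|\ge2R_0$ and $0<t\le1$. By the local energy bound, $G\in L^\infty(0,1;L^1)$. So Lemma \ref{lem:multi} applies uniformly in $t$.

Put $h_m=-\int_0^tH_m[G(t')]\,dt'$ and $\tilde w=w-\sum_{m<a'-3}\nb h_m$. For large $|x|$, the field $\tilde w$ is bounded, vanishes at $t=0$, and satisfies $|(\pd_t-\De)\tilde w|\lesssim|x|^{-a'}\log|x|$. Apply the maximum principle on the ball of radius $|x_0|/2$ about a distant point $x_0$. The function $Ce^{t-|x_0|/4}\sum_i\cosh(x_i-x_{0,i})$ is caloric and dominates the boundary values. We obtain
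\begin{equation}\label{eq:expand}
w=\sum_{m<a'-3}\nb h_m+O(|x|^{-a'}\log|x|),\qquad0<t\le1 .
\end{equation}

Suppose $n<\infty$. Then $a'$ can be taken arbitrarily close to $n+1-3/q$. The field $\nb h_m$ is homogeneous of degree $-4-m$. By the definition of $n$, the terms with $4+m<n$ vanish. Some term with $4+m=n$ does not vanish, since otherwise \eqref{eq:expand} and DSS scaling would give an admissible exponent above $n$. Hence $n$ is an integer, and item 1 holds with $h=h_{n-4}$.

From now on, suppose $n=\infty$. Then all the multipoles vanish, so $w$, $\pi$ and their gradients decay rapidly.

\emph{Part 2: The Gaussian upper bound.} We use forward similarity variables, in which everything is periodic in $s$. Given a small $\eta>0$, use \eqref{eq:BPdecay} to choose $\rho\ge8R_0$ such that $U,V,\nb U,\nb V$ are bounded by $\eta$ for $r\ge\rho$. Take $\chi=\chi(y)$ equal to $0$ for $r\le\rho$ and to $1$ for $r\ge2\rho$. The errors in \eqref{eq:sim} are bounded and supported in $\rho\le r\le2\rho$.

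For integers $j\ge0$, put $X_j=\sup_s\|r^jZ\|_2$, which is finite. By rapid decay and truncation, \eqref{eq:cacc} and item 2 of Lemma \ref{lem:ell} apply to $\Pi$. With $\kappa=j-1$ and $j\ge1$, they give
\begin{equation}\label{eq:Pimom}
\|r^{j-1}\Pi\|_2+\|r^j\nb\Pi\|_2\le Cj\eta X_j+C_\rho j(2\rho)^j .
\end{equation}
Integration by parts shows that
\[
\int r^{2j}Z\cdot\cP_+Z=\frac12\frac d{ds}\|r^jZ\|_2^2+\|\nb(r^jZ)\|_2^2-j^2\|r^{j-1}Z\|_2^2+\frac{2j+1}4\|r^jZ\|_2^2 .
\]
Since $\div U=0$, the terms $U\cdot\nb Z$ and $Z\cdot\nb V$ contribute at most $Cj\eta X_j^2$ when tested against $r^{2j}Z$. Hence
\[
\frac12\frac d{ds}\|r^jZ\|_2^2+\frac j2\|r^jZ\|_2^2\le j^2X_{j-1}^2+Cj\eta X_j^2+C_\rho j(2\rho)^jX_j .
\]
By periodicity, $\frac j2X_j^2$ is bounded by the same right side. Young's inequality then gives
\[
X_j^2\le(2+C\eta)\,j\,X_{j-1}^2+C_{\rho,\eta}(2\rho)^{2j},\qquad\text{and so}\qquad X_j^2\lesssim(2+C\eta)^jj!.
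\]
Expanding the exponential, we find $\sup_s\|e^{cr^2}Z\|_2<\infty$ whenever $2c(2+C\eta)<1$. Since $\eta$ is arbitrary, this covers every $c<1/4$. All spatial derivatives of $W$ are bounded for $r\ge R_0$, so interpolation gives the pointwise bound for every $c<1/4$.

\emph{Part 3: The Gaussian lower bound.} Suppose $|W|\lesssim e^{-c_1r^2}$ for some $c_1>1/4$, and fix $c\in(1/4,c_1)$. We keep the notation of Part 2, with $\eta$ small in terms of $c$. For every $c_2<c_1$ we have $X_j^2\lesssim j!(2c_2)^{-j}$. By interpolation and \eqref{eq:Pimom}, the functions $Z,\nb Z,\Pi,\nb\Pi$ are square integrable against $e^{2c_2r^2}$ for every $c_2<c_1$.

Thus Lemma \ref{lem:forw} extends to $Z$ and $\Pi$ by truncation, with $\phi=cr^2+\tau r$ and any $\tau\ge1$. By \eqref{eq:sim}, $|\De\Pi|\le2\eta|\nb Z|+|E_2|$. Therefore
\[
\|e^\phi(|\nb Z|+|Z|)\|\le C_c\eta\,\|e^\phi(|\nb Z|+|Z|)\|+C_{c,\rho}\,e^{2\rho\tau}.
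\]
We absorb the first term on the right and let $\tau\to\infty$. This shows that $W=0$ for $r>2\rho$. By \eqref{eq:analytic}, $u=v$, which is a contradiction. So item 2 holds. The two items plainly exclude each other.
\end{proof}

\section{Optimality}\label{sec:opt}

Simple exterior solutions show which hypotheses matter. Let $H\not\equiv0$ be harmonic on $\R^3\setminus\{0\}$ and homogeneous of degree $1-n$, where $n\ge4$. For any smooth $a(t)$, the pair
\[
u=a(t)\nb H,\qquad p=-a'(t)H-\tfrac12|u|^2
\]
solves \eqref{eq:NS} away from the origin.

With $a(t)=e^{1/t}$, this flow satisfies \eqref{eq:typeI} for $|x|\ge\sqrt{-t}$ and vanishes to infinite order at $t=0$. So Theorem \ref{thm:typeI} fails for solutions defined only outside the paraboloid, even with $N=\infty$. The same flow shows that \eqref{eq:rapid} cannot be removed from Theorem \ref{thm:general} by an argument confined to an exterior region.

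With $a(t)=|t|^{(n-1)/2}$, the flow is self-similar and vanishes at $t=0$. For $t>0$ it realizes each algebraic rate of Theorem \ref{thm:forward} in the exterior region. For the Gaussian rate, let $\Gamma$ be the heat kernel, let $e$ be a unit vector, and put
\[
F(x,t)=\int_0^t\sqrt\tau\,\Gamma(x,t-\tau)\,d\tau .
\]
Away from the origin, $\nb F\times e$ is a self-similar solution of the Stokes system with zero data and zero pressure. Since $\pd_r\Gamma<0$, it obeys the bound in item 2 of Theorem \ref{thm:forward} for every $c<1/4$ and for no $c>1/4$.

These examples are not solutions on all of $\R^3$, and two questions remain open. First, we do not know whether two distinct singular solutions can have the same final value. Theorems \ref{thm:typeI} and \ref{thm:general} show that such a pair would violate \eqref{eq:rapid} in the suitable Leray-Hopf class, and would violate \eqref{eq:flat} on every ball in the Type I class. Second, we do not determine which of the rates in Theorem \ref{thm:forward} occur for pairs of local energy solutions.

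\end{document}
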